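\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{MAINthm}{Main Theorem}
\newtheorem*{COLthm}{Collapsing Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\KC}{K^{\mathbf{C}}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\TT}{\mathbf{T}}

\begin{document}

\title{Rational Ellipticity in Almost Nonnegative Complex Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bott's conjecture, in the form given by Grove and Halperin, predicts that a closed simply-connected manifold of almost nonnegative sectional curvature is rationally elliptic. It is known when the manifold has an isometric action of cohomogeneity at most two. We prove it in all dimensions, with no symmetry assumption, for almost nonnegative \emph{complex} sectional curvature, provided that the universal covers of small balls do not collapse. This includes almost nonnegative curvature operator with an upper bound on scalar curvature. The manifolds themselves may collapse. In fact we determine them up to diffeomorphism. Each is the quotient, by a free isometric torus action, of a product of symmetric spaces and circle bundles over Hermitian symmetric spaces. In particular, each is elliptic over every field and carries a metric of nonnegative sectional curvature.
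\end{abstract}

\maketitle

\section{Introduction}

A closed simply-connected manifold $M$ is \textit{rationally elliptic} if $\pi_*(M)\otimes\mathbf{Q}$ has finite dimension. This holds exactly when the rational Betti numbers of the loop space $\Omega M$ grow at most polynomially. It forces $\chi(M)\ge0$, and it bounds the sum of the rational Betti numbers of $M$ by $2^{\dim M}$; see \cite{FHT}. If the growth is polynomial for all coefficient fields, we call $M$ \textit{elliptic over every field}.

Bott conjectured that nonnegative sectional curvature implies rational ellipticity. Grove and Halperin \cite{GH1} extended the conjecture to almost nonnegative curvature, meaning $\sec\cdot\diam^2\ge-\epsilon$ for small $\epsilon$. Much of the evidence comes from group actions. Homogeneous spaces and manifolds of cohomogeneity one \cite{GH2} are rationally elliptic. Yeager \cite{Y} proved Bott's conjecture in cohomogeneity two, and Grove, Wilking and Yeager \cite{GWY} proved the extended conjecture there. Khalili Samani and Radeschi \cite{KR1,KR2} have treated cases of cohomogeneity three.

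Here we assume no group action. Instead we bound from below the complex sectional curvature $\KC$. This bound lies between a lower bound on the curvature operator and a lower bound on sectional curvature. Closed manifolds with $\KC\ge0$ were classified by Brendle and Schoen \cite{BS1,BS2}, following B\"ohm and Wilking \cite{BW}. Bamler, Cabezas-Rivas and Wilking \cite{BCW} showed that $\KC\ge-\epsilon$ produces no further manifolds if the diameter is bounded above and the volume is bounded below.

Without the volume bound there are infinitely many further manifolds. For example, consider the circle bundle over $\mathbf{CP}^2\times\mathbf{CP}^1$ with primitive Euler class $(p,q)$, as in \cite{WZ}. Shrinking its fibers gives metrics of bounded curvature and almost nonnegative curvature operator, and its fourth cohomology group has order $p^2$ when $p\neq 0$. Collapsing manifolds with almost nonnegative curvature operator have been studied by Herrmann, Sebastian and Tuschmann \cite{HST}, Lott \cite{Lo2} and Cai \cite{Ca}. A K\"ahler analogue was studied by Fang \cite{Fa}.

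We shall allow the manifold to collapse, and ask only that its local covers do not. Let $\tilde B_x$ be the universal cover of the open ball $B(x,\rho)$, and let $\tilde x$ be a lift of $x$. Following \cite{HKRX}, we say that $M$ has \textit{$(\rho,v)$-bounded covering geometry} if, for every $x\in M$, the ball of radius $\rho$ about $\tilde x$ in $\tilde B_x$ has volume at least $v$. Given a lower curvature bound and an upper diameter bound, this follows from a lower bound on the volume of $M$. By \cite[Theorem 1.3]{CFG}, it also follows from an upper bound on curvature.

By a \textit{model space} we mean either a simply-connected irreducible symmetric space of compact type which is not Hermitian, or the simply-connected circle bundle over an irreducible Hermitian symmetric space of compact type. Round spheres of dimension at least three are model spaces.

\begin{MAINthm}
For all $n\ge2$ and $D,\rho,v>0$ there is an $\epsilon>0$ with the following property. Let $M$ be a closed simply-connected Riemannian $n$-manifold with $\diam M\le D$, with $(\rho,v)$-bounded covering geometry, and with $\KC\ge-\epsilon$. Then $M$ is diffeomorphic to
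\[
(N_1\times\dots\times N_s)/T^b,\qquad b=b_2(M),
\]
where the $N_j$ are model spaces and the torus $T^b$ acts freely, by isometries of each factor. In particular, $M$ is rationally elliptic, is elliptic over every field, and admits a metric of nonnegative sectional curvature.
\end{MAINthm}

A lower bound on sectional curvature and an upper bound on scalar curvature together bound the whole curvature tensor. For Einstein metrics, Myers' theorem supplies the upper bound. This gives the following consequence.

\begin{cor}
Let $M^n$ be closed and simply-connected, with $\diam M=1$ and $\scal\le\Lambda$. If the curvature operator is at least $-\epsilon(n,\Lambda)$, then the conclusions of the Main Theorem hold. If $M$ is Einstein, then $\epsilon$ can be chosen to depend only on $n$.
\end{cor}

The theorem does not settle Bott's conjecture, which concerns ordinary sectional curvature. We also do not know whether the hypothesis on local covers can be removed. It excludes, for instance, the shrinking of a spherical factor.

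The proof has three ingredients. The first is an estimate for the Ricci flow, which smooths the metric while almost preserving the curvature bound. It is a collapsed form of the heat kernel estimate of \cite{BCW}; the use of local covers in smoothing goes back to \cite{DWY,HKRX}. Next, collapsing theory supplies a torus action, which takes the place of the action assumed in \cite{Y,GWY}. The limit geometry is transverse to a foliation, as in \cite{PRT,Lo1}. We realize it exactly on the product of a torus with the universal torus bundle over one member of the sequence. Passing to that bundle is an idea of Petrunin and Tuschmann \cite{PT} and Fang and Rong \cite{FR}. Finally, we show that the transverse geometry splits the bundle as a product of model spaces. The closest earlier result to this last step is the classification of Sasaki manifolds of nonnegative transverse curvature by He and Sun \cite{HS}.

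\section{Preliminaries}

All manifolds are connected. We regard the curvature tensor as a symmetric bilinear form $R$ on $2$-vectors, so that $R(e_1\wedge e_2,e_1\wedge e_2)$ is a sectional curvature for orthonormal $e_1,e_2$.

\subsection{Complex Sectional Curvature}
Extend $R$ complex bilinearly. We write $\KC\ge\kappa$ if $R(\zeta,\bar\zeta)\ge\kappa|\zeta|^2$ for every decomposable complex $2$-vector $\zeta=z\wedge w$. A decomposable $\zeta$ is \textit{null} if $R(\zeta,\bar\zeta)=0$.

The condition $\KC\ge0$ says that $M\times\R^2$ has nonnegative isotropic curvature. It implies that the curvature terms of the Bochner formulas for $1$-forms and $2$-forms are nonnegative \cite{MW}.

The first theorem below is due to Hamilton \cite{Ha} in dimension three. For higher dimensions see \cite{BS1,BS2} and \cite[Theorem 9.33]{Br}.

\begin{thm}\label{T:CLOSED}
Let $N$ be closed, simply-connected and irreducible, with $\dim N\ge3$ and $\KC\ge0$. Then $N$ is K\"ahler, or $N$ is symmetric, or the normalized Ricci flow converges to a round metric. The last alternative holds if $\KC>0$.
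\end{thm}

In the last case, every isometry of the original metric is an isometry of the round metric.

\begin{thm}\label{T:SMP}
Let $g(t)$, $a<t<b$, be a Ricci flow with $\KC\ge0$, not necessarily complete. At each time, parallel transport takes null vectors to null vectors.
\end{thm}

This is the strong maximum principle of Brendle and Schoen \cite{BS2}; see also \cite[Chapter 9]{Br}. It is stated there for closed manifolds. Its proof applies Bony's principle on relatively compact open sets, and is local.

\subsection{Ricci Flow}
For a Ricci flow $g(t)$ we write $d_t$, $B_t$ and $\vol_t$ for distance, balls and volume at time $t$. Let $\ell(x,t)$ be the least number $\ell\ge0$ such that $\KC\ge-\ell$ at $(x,t)$. In the next theorem, part a) is \cite[Proposition 2.2]{BCW} and part b) is the shrinking balls lemma of \cite{ST}. Part c) is the curvature decay lemma of \cite[\S3]{La}, which extends results of \cite{ST,BCW}.

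\begin{thm}\label{T:FLOW}
Let $g(t)$, $0\le t\le T$, be a Ricci flow on an $n$-manifold, not necessarily complete.\newline
a) In the barrier sense, $\partial_t\ell\le\Delta\ell+\scal\cdot\ell+c_n\ell^2$.\newline
b) If $B_0(x,r)$ is relatively compact and $|\Rm|\le A/t$, then $B_t(x,r-\beta\sqrt t)\subset B_0(x,r)$, where $\beta=\beta(n,A)$.\newline
c) For each $v>0$ there are $A,T_0>0$, depending only on $n$ and $v$, with the following property. Suppose that $\ell\le1$, that every $B_t(x,1)$ is relatively compact, and that $\vol_0B_0(x,1)\ge v$. Then, for $0<t\le\min(T,T_0)$, we have $|\Rm|(x,t)\le A/t$, and the injectivity radius of $g(t)$ at $x$ is at least $\sqrt{t/A}$.
\end{thm}

\subsection{Collapsing Theorem}
An effective isometric action lifts to a free action on the orthonormal frame bundle. We give this bundle the metric in which the solder form and the Levi-Civita form together are an orthonormal coframe.

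The next result combines the fibration theorem for frame bundles \cite{Fu,CFG} with the construction of a nearby invariant metric in \cite{CFG}. For simply-connected manifolds the fibers are tori, and the local actions come from a global one \cite{Ro}. See \cite{PRT,FR} for this form of the theory.

\begin{COLthm}
Let $(M_i,g_i)$ be closed simply-connected $n$-manifolds with uniformly bounded diameter, and with $|\nabla^j\Rm|\le A_j$ for all $j\ge0$. After passing to a subsequence, there are an integer $k\ge0$, effective actions of $T^k$ on the $M_i$, and invariant metrics $g_i'$ such that:\newline
a) $|\nabla^j(g_i'-g_i)|\to0$ uniformly, for each $j\ge0$;\newline
b) if $F_i$ is the oriented orthonormal frame bundle of $g_i'$, then the volumes of the manifolds $F_i/T^k$ have a positive lower bound.
\end{COLthm}

\subsection{Transverse Metrics}\label{Ss:TRANS}
Let a torus $S$ act on a closed oriented manifold $Z$. Let $\fa$ be a subspace of its Lie algebra which acts locally freely, and put $Q=TZ/\fa$. The orbits of $\fa$ need not be closed.

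A \textit{transverse metric} is an $S$-invariant inner product $g^T$ on $Q$. It makes each local transversal to the orbits of $\fa$ a Riemannian manifold, and sliding along these orbits is an isometry. The Levi-Civita connections of the transversals define a connection on $Q$. The words curvature and parallel will refer to this connection. We call $g^T$ \textit{admissible} if $\KC\ge0$ and parallel transport takes null vectors to null vectors.

A form is \textit{basic} if it is $\fa$-invariant and vanishes when any argument lies in $\fa$. A \textit{connection form} is an $S$-invariant $\fa$-valued $1$-form $\eta$ with $\eta(\xi)=\xi$ for $\xi\in\fa$. Connection forms exist by averaging, and $d\eta$ is basic.

The orbits of $\fa$ are totally geodesic for the metric $g^T+|\eta|^2$. Hence the basic Laplacian is the Hodge Laplacian of the transversals, and we may integrate by parts over $Z$. The basic Hodge theorem \cite{EH} says that every closed basic form is a harmonic basic form plus the differential of a basic form. A harmonic basic form $\alpha$ is $S$-invariant, because $L_\xi\alpha=d\iota_\xi\alpha$ is both harmonic and the differential of a basic form. Integrating the Bochner formula gives the following lemma.

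\begin{lem}\label{T:BOCHNER}
If $\KC\ge0$, then a basic form of degree one or two is harmonic if and only if it is parallel.
\end{lem}

\subsection{Holonomy}
We use the following theorem of Simons \cite{Si}; see also \cite{Ol}.

\begin{thm}\label{T:SIMONS}
Let $H\subset SO(V)$ be compact, connected and irreducible, and suppose that $H$ is not transitive on the unit sphere. Then every nonzero algebraic curvature tensor with values in the Lie algebra of $H$ is $H$-invariant. It is the curvature tensor of an irreducible symmetric space, and so has nonzero scalar curvature.
\end{thm}

\subsection{Model Spaces}
Let $P\to X$ be a model space which is a circle bundle. We give it a connection metric, with fibers of any length, whose curvature form is a multiple of the K\"ahler form. Since $X$ is simply-connected, its holomorphic isometries lift to automorphisms of the connection. Thus all model spaces are homogeneous.

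\begin{lem}\label{T:MODEL}
Let $C$ be a product of model spaces. Let a torus $T$ act freely on $C$, by isometries of each factor. Then $C/T$ admits a metric of nonnegative sectional curvature and is elliptic over every field.
\end{lem}

\begin{proof}
Write $C=L/K$, where $L$ is the product of the identity components of the isometry groups of the factors. The torus acts through $L$. A bi-invariant metric on $L$ therefore induces a metric of nonnegative sectional curvature on $C/T$.

Since $C$ is simply-connected, we can also write $C=L'/K'$, with $L'$ compact and simply-connected and $K'$ connected. There are homotopy fibrations
\[
\Omega L'\to\Omega C\to K',\qquad \Omega C\to\Omega(C/T)\to T.
\]
The Betti numbers of $\Omega L'$ grow polynomially over every field \cite{Bo}. Both bases are finite complexes, so the Serre spectral sequence passes this property first to $\Omega C$ and then to $\Omega(C/T)$.
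\end{proof}

\section{Transverse Metrics of Nonnegative Complex Curvature}

In this section $N$ is a closed simply-connected manifold with $H^2(N;\R)=0$, and $\TT$ is a torus acting on $N$. We put
\[
Z=N\times T^k,\qquad S=\TT\times T^k,\qquad \tilde Z=N\times\R^k,\qquad \tilde S=\TT\times\R^k.
\]
The connected group $\tilde S$ acts on $\tilde Z$ and contains the deck transformations. Our aim is the following classification.

\begin{thm}\label{T:SPLIT}
Suppose that a subspace $\fa$ of the Lie algebra of $S$ acts locally freely on $Z$, and that there is an admissible transverse metric. Then $N$ is $\TT$-equivariantly diffeomorphic to a product of model spaces, on each of which $\TT$ acts by isometries.
\end{thm}

\subsection{Parallel Forms}
Let $H$ be the closure of the holonomy group of $Q$ over $\tilde Z$. It is compact and connected. Over $\tilde Z$ there is a parallel orthogonal decomposition
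\[
Q=V_0\oplus V_1\oplus\dots\oplus V_s,
\]
where $H$ acts trivially on $V_0$, and acts irreducibly and nontrivially on each other summand. On a small transversal this decomposition comes from a Riemannian product. Hence $R=R_1+\dots+R_s$, where $R_j$ is a curvature tensor on $V_j$.

A flat bundle over $\tilde Z$ has trivial holonomy, so each $R_j$ is nonzero at some point. Its scalar curvature there is positive. It follows also that the Lie algebra of $H$ has an element which is nonzero on $V_j$ and zero on the other summands. Thus $V_1,\dots,V_s$ are pairwise inequivalent representations.

If $V_j$, $j\ge1$, carried two independent parallel $2$-forms, then its holonomy would be quaternionic. In that case $R_j$ would be Ricci flat, and hence zero since $\KC\ge0$. So there is at most one such form up to scale. If there is one, we call $V_j$ a \textit{K\"ahler summand}, and we denote its K\"ahler form by $\omega_j$. Let $U$ be the space of parallel sections of $V_0^*$. These are closed basic $1$-forms.

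\begin{lem}\label{T:PARALLEL}
The bundles $V_j$, the forms $\omega_j$ and the elements of $U$ are $\tilde S$-invariant, and so descend to $Z$. The parallel $1$-forms on $Z$ are the elements of $U$. The parallel $2$-forms are spanned by $\Lambda^2U$ and the $\omega_j$.
\end{lem}

\begin{proof}
The summands are determined up to order, and $\omega_j$ is determined up to sign. They are therefore preserved by the connected group $\tilde S$.

Let $u\in U$, and let $\xi$ be in the Lie algebra of $\tilde S$. Then $L_\xi u=d(u(\xi))$ is again parallel, so it has constant length. The function $u(\xi)$ is bounded, because $\xi$ comes from the compact manifold $Z$. On a complete manifold, a function whose gradient has constant nonzero length is unbounded. Hence $L_\xi u=0$.

The last two statements follow from Schur's lemma.
\end{proof}

\subsection{The Connection Form}
By the Hodge theorem we can add an invariant basic form to a connection form $\eta$ so that $d\eta$ becomes harmonic. By Lemma~\ref{T:BOCHNER}, $d\eta$ is then parallel. We fix such an $\eta$.

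\begin{lem}\label{T:EULER}
The image of the map $\lambda\mapsto\lambda(d\eta)$, defined on $\fa^*$, is exactly the span of the K\"ahler forms $\omega_j$.
\end{lem}

\begin{proof}
Since $H^1(N;\R)=H^2(N;\R)=0$, the K\"unneth formula gives
\begin{equation}\label{E:KUNNETH}
H^2(Z;\R)=\Lambda^2H^1(Z;\R)=H^2(T^k;\R).
\end{equation}

We first show that $\omega_j$ is exact on $Z$. Let $\xi,\xi'$ be in the Lie algebra of $S$. The form $\iota_\xi\omega_j$ is closed, basic and invariant. Its harmonic part lies in $U$, and is therefore pointwise orthogonal to $\iota_\xi\omega_j$. So the harmonic part is zero, and $\iota_\xi\omega_j=df$ for an invariant function $f$. Then $\omega_j(\xi,\xi')=\xi'f=0$. Thus $\omega_j$ vanishes on the tori $\{x\}\times T^k$, and it is exact by \eqref{E:KUNNETH}.

Write $\omega_j=d\gamma$ with $\gamma$ invariant. For $\xi\in\fa$ we have $d(\gamma(\xi))=-\iota_\xi\omega_j=0$. Hence $\lambda(\xi)=\gamma(\xi)$ defines an element of $\fa^*$, and $\gamma-\lambda(\eta)$ is basic. Its differential $\omega_j-\lambda(d\eta)$ is harmonic, so it vanishes. This shows that $\omega_j$ is in the image.

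For the converse, Lemma~\ref{T:PARALLEL} shows that any $\lambda(d\eta)$ has the form $\alpha+\sum c_j\omega_j$, with $\alpha\in\Lambda^2U$. By what we have just proved, $\alpha$ is exact. A nonzero element of $U$ has no zeros, so $U$ injects into $H^1(Z;\R)$. By \eqref{E:KUNNETH}, $\Lambda^2U$ injects into $H^2(Z;\R)$. Hence $\alpha=0$.
\end{proof}

We can therefore choose a basis of $\fa^*$ in which the components of $\eta$ are as follows. There is one component $\eta_j$ for each K\"ahler summand, with $d\eta_j=2\omega_j$. All the remaining components are closed.

\subsection{K\"ahler Summands}
For a complex $2$-vector $\zeta$ in a K\"ahler summand, let $\zeta^{1,1}$ be its component of type $(1,1)$. The number $R_j(\zeta,\bar\zeta)$ depends only on $\zeta^{1,1}$.

\begin{lem}\label{T:KAEHLER}
Let $V_j$ be a K\"ahler summand.\newline
a) If $H$ is not transitive on the unit sphere of $V_j$, then the corresponding factors of the transversals are locally isometric to a fixed irreducible Hermitian symmetric space $X_j$ of compact type.\newline
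b) If $H$ is transitive, then there is a $c>0$ such that $R_j(\zeta,\bar\zeta)\ge c|\zeta^{1,1}|^2$, at every point and for all decomposable $\zeta$ in $V_j$.
\end{lem}

\begin{proof}
a): By Theorem~\ref{T:SIMONS}, every curvature tensor on $V_j$ with values in the holonomy algebra is invariant. Such a tensor is determined by its scalar curvature, as we see by applying the theorem to a difference. So $R_j$ is a function times a parallel Einstein tensor. Since $H$ is not transitive, $V_j$ has rank greater than two, and Schur's theorem shows that the function is constant. Hence $R_j$ is parallel, and its scalar curvature is positive.

b): Suppose that $\zeta$ is null and $\zeta^{1,1}\ne0$. Since the metric is admissible, we may transport $\zeta$ to a point where $R_j\ne0$. For the same reason, the whole $H$-orbit of $\zeta$ at that point is null.

Let $\bar R$ be the average of $R_j$ over $H$ at that point. Then $\bar R(\zeta,\bar\zeta)=0$. But $\bar R$ is a K\"ahler curvature tensor of positive scalar curvature, and by transitivity it has constant holomorphic sectional curvature. Such a tensor is positive definite on $2$-vectors of type $(1,1)$. This is a contradiction.

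Finally, as $\zeta$ ranges over the decomposable $2$-vectors, $\zeta^{1,1}$ ranges over the tensors of rank at most two in $V_j^{1,0}\otimes V_j^{0,1}$. These form a closed cone. The constant $c$ now exists by compactness.
\end{proof}

\subsection{The Splitting}

\begin{proof}[Proof of Theorem~\ref{T:SPLIT}]
For small $\delta>0$, give $Z$ the invariant Riemannian metric
\[
g_\delta=g^T+\delta^2\sum_q\eta_q^2,
\]
where the sum runs over all components of $\eta$.

Locally $Z$ is the product of an open set in $\fa$ with a transversal $W=W_0\times\dots\times W_s$. In these coordinates $\eta_q=dx_q+\gamma_q$, where $\gamma_q$ is a $1$-form on $W$. By the Poincar\'e lemma we can add functions on $W$ to the $x_q$ so that $\gamma_j$ is a form on $W_j$ for each K\"ahler summand, and all other $\gamma_q$ vanish. Thus $g_\delta$ is locally a Riemannian product. It has one flat factor, made of $W_0$ and the directions of the closed components. It has one further factor for each $j\ge1$, which is $W_j\times\R$ with a connection metric if $V_j$ is K\"ahler, and is $W_j$ otherwise.

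The tangent distributions of these factors are globally defined and $\tilde S$-invariant. By de Rham's theorem,
\[
(\tilde Z,g_\delta)=\R^l\times N_1\times\dots\times N_s,
\]
where the $N_j$ are complete and simply-connected, and $\tilde S$ acts on each factor by isometries. We now identify the $N_j$.

Suppose first that $V_j$ is not K\"ahler. Then $N_j$ is irreducible, is not K\"ahler, and has $\KC\ge0$. Its isometry group is cocompact. If it were not compact, it would contain a line, contrary to the Cheeger--Gromoll splitting theorem. By Theorem~\ref{T:CLOSED}, $N_j$ is symmetric or is equivariantly diffeomorphic to a round sphere.

Suppose next that $V_j$ is K\"ahler, of complex rank $m$. Identify $V_j$ with the kernel of $\eta_j$ in $TN_j$, and let $e$ be a unit vector orthogonal to it. Since $d\eta_j=2\omega_j$ is parallel, O'Neill's formulas give the curvature $R'$ of $N_j$ as follows. For $x,y,z,w\in V_j$,
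\begin{align*}
R'(x\wedge y,z\wedge w)&=R_j(x\wedge y,z\wedge w)-2\delta^2\omega_j(x,y)\,\omega_j(z,w)\\
&\qquad-\delta^2\langle Jx\wedge Jy,z\wedge w\rangle,\\
R'(x\wedge y,z\wedge e)&=0,\qquad\qquad R'(x\wedge e,y\wedge e)=\delta^2\langle x,y\rangle.
\end{align*}

In case a) of Lemma~\ref{T:KAEHLER}, these formulas give a positive lower bound for the Ricci curvature when $\delta$ is small. So $N_j$ is compact. As $N_j$ is simply-connected, the local submersions to $X_j$ continue to a global Riemannian submersion $N_j\to X_j$. Its fibers are connected, because $X_j$ is simply-connected. They are closed geodesics tangent to $e$, and they all have the same length. Hence $N_j$ is the model circle bundle over $X_j$.

In case b), let $\zeta$ be a decomposable complex $2$-vector tangent to $N_j$. Its projection to $\Lambda^2V_j$ is again decomposable. Let $\zeta^{1,1}$ be the $(1,1)$ component of that projection. The operator $J\wedge J$ equals $1$ on type $(1,1)$ and equals $-1$ on types $(2,0)$ and $(0,2)$. Therefore
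\[
R'(\zeta,\bar\zeta)\ge\bigl(c-(2m+1)\delta^2\bigr)|\zeta^{1,1}|^2+\delta^2|\zeta-\zeta^{1,1}|^2.
\]
For small $\delta$ this is a positive lower bound for $\KC$. Thus $N_j$ is compact, and by Theorem~\ref{T:CLOSED} it is equivariantly diffeomorphic to a round sphere.

It remains to compare $C=N_1\times\dots\times N_s$ with $N$. The constant $1$-forms on $\R^l$ are spanned by $U$ and the closed components of $\eta$. These are invariant, so $\tilde S$ acts on $\R^l$ by translations.

The subgroup $\R^k$ acts cocompactly on $\tilde Z$, so the resulting homomorphism $\R^k\to\R^l$ is onto. It also acts properly, and $C$ is compact, so this homomorphism is injective. Hence every $\R^k$-orbit meets $\{0\}\times C$ exactly once, and does so transversally. This gives a diffeomorphism $C\to\tilde Z/\R^k=N$. The compact group $\TT$ acts trivially on $\R^l$, so the diffeomorphism is $\TT$-equivariant.
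\end{proof}

\subsection{Tabular Listing}
Table~\ref{Ta:FACTORS} records the factor of $N$ which is produced by each summand $V_j$ with $j\ge1$. The summand $V_0$ produces no factor.

\begin{table}[!h]
\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
\# & K\"ahler? & Further condition & Factor $N_j$\\ \hline
1 & No & $R_j$ parallel & non-Hermitian symmetric space\\ \hline
2 & No & $R_j$ not parallel & round sphere\\ \hline
3 & Yes & $H$ not transitive & circle bundle over $X_j$\\ \hline
4 & Yes & $H$ transitive & round sphere $S^{2m+1}$\\ \hline
\end{tabular}
\caption{Factors Determined by the Transverse Holonomy}\label{Ta:FACTORS}
\end{center}
\end{table}

\section{Main Theorem}

We recall the statement to be proved.

\begin{MAINthm}
For all $n\ge2$ and $D,\rho,v>0$ there is an $\epsilon>0$ with the following property. Let $M$ be a closed simply-connected Riemannian $n$-manifold with $\diam M\le D$, with $(\rho,v)$-bounded covering geometry, and with $\KC\ge-\epsilon$. Then $M$ is diffeomorphic to $(N_1\times\dots\times N_s)/T^b$, where $b=b_2(M)$, the $N_j$ are model spaces, and $T^b$ acts freely, by isometries of each factor. In particular, $M$ is rationally elliptic, is elliptic over every field, and admits a metric of nonnegative sectional curvature.
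\end{MAINthm}

Since $S^2=S^3/S^1$, we may assume that $n\ge3$. After scaling we may also assume that $\rho=1$. We first smooth the metric. We then use a sequence of smoothed metrics to construct the transverse metric needed in Theorem~\ref{T:SPLIT}.

\subsection{Smoothing}

\begin{thm}\label{T:SMOOTH}
There are positive constants $\tau$, $C$ and $\epsilon_0$, depending only on $n$, $D$ and $v$, with the following property. Let $M$ be closed, with $\diam M\le D$, with $(1,v)$-bounded covering geometry, and with $\KC\ge-\epsilon$, where $0<\epsilon\le\epsilon_0$. Then the Ricci flow exists on $[0,\tau]$ and satisfies
\[
|\Rm|\le C/t,\qquad \KC\ge-C\epsilon.
\]
\end{thm}

\begin{proof}
Constants in this proof depend only on $n$, $D$ and $v$. We lift the flow to the universal cover $\tilde B_x$ of $B_0(x,1)$, and we mark distances and balls there with a tilde. For $r<1$ the ball $\tilde B_0(\tilde x,r)$ is relatively compact. By the Bishop--Gromov inequality, $\tilde B_0(\tilde x,1/4)$ has volume at least $c(n)v$. Let $A$ and $T_0$ be the constants given by Theorem~\ref{T:FLOW}c), rescaled to balls of radius $1/4$ with this volume bound.

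Suppose that the flow exists on $[0,T]$, with $T\le\tau$, and satisfies
\begin{equation}\label{E:BOOT}
\ell\le1,\qquad |\Rm|\le 2A/t.
\end{equation}
This is true for small $T$. We shall show that, if $\tau$ is small enough, then \eqref{E:BOOT} implies $|\Rm|\le A/t$ and $\ell\le C\epsilon$. If $C\epsilon_0\le1/2$, both bounds in \eqref{E:BOOT} are thereby improved, and the theorem follows by continuity.

From \eqref{E:BOOT} we have $\Ric\ge-(n-1)$. Hence $d_t\le e^{(n-1)(t-s)}d_s$ for $s\le t$, and the diameter stays bounded. Theorem~\ref{T:FLOW}b) gives a constant $\beta$ such that $d_0\le d_t+\beta\sqrt t$ on $M$, and
\begin{equation}\label{E:BALLS}
\tilde B_t(\tilde x,r)\subset\tilde B_0(\tilde x,r+\beta\sqrt t)\qquad\text{if }\ r+\beta\sqrt t<1.
\end{equation}
Choose $\tau\le T_0$ so that $(3+2\beta)\sqrt\tau\le1/2$. Then the balls $\tilde B_t(\tilde x,1/4)$ are relatively compact. Theorem~\ref{T:FLOW}c) now gives $|\Rm|\le A/t$ on $M$. It also shows that the injectivity radius at $\tilde x$ is at least $\sqrt{t/A}$.

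Let $u>0$ be the solution on $M$ of
\[
\partial_tu=\Delta u+\scal\cdot u,\qquad u(\cdot,0)=1.
\]
By Theorem~\ref{T:FLOW}a) and the maximum principle, $\ell\le\epsilon e^{c_nt}u$. It therefore suffices to bound $u$. Fix $(x,t)$ and put $r=\sqrt t$. We first claim that
\begin{equation}\label{E:MASS}
\int_{B_t(x,r)}u(\cdot,t')\,d\vol_{t'}\le C\vol_0B_0(x,r)\qquad\text{for }\ t/2\le t'\le t.
\end{equation}

Let $w$ solve $\partial_sw+\Delta w=0$ for $0\le s\le t'$. Take its final value $w(\cdot,t')$ to be a smooth function with values in $[0,1]$, equal to $1$ on $B_t(x,r)$ and supported in $B_t(x,2r)$. The integral $\int_M uw\,d\vol_s$ does not depend on $s$. So the left side of \eqref{E:MASS} is at most $\int_Mw(\cdot,0)\,d\vol_0$.

To estimate $w(y,0)$, put
\[
\psi(z,s)=\exp\Bigl(\sqrt{1+d_s(y,z)^2/r^2}-C_1s/r^2\Bigr).
\]
The function $d=d_s(y,\cdot)$ is bounded. In the sense of upper barriers it satisfies
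\[
d\,\Delta d\le(n-1)(1+d),\qquad \partial_sd\le(n-1)d.
\]
It follows that $(\partial_s+\Delta)\psi\le0$ in the same sense, for a suitable constant $C_1$.

If $z$ is in the support of $w(\cdot,t')$, then $d_0(x,z)\le(2+\beta)r$. Hence
\[
d_{t'}(y,z)\ge d_0(y,z)-\beta r\ge d_0(x,y)-(2+2\beta)r.
\]
Thus $w\le Ce^{-d_0(x,y)/r}\psi$ at time $t'$. By the maximum principle this inequality holds at all earlier times. Evaluating it at $(y,0)$ gives
\[
w(y,0)\le Ce^{-d_0(x,y)/r}.
\]
By the Bishop--Gromov inequality, the integral of the right side over $M$ is at most $C\vol_0B_0(x,r)$. This proves \eqref{E:MASS}.

We now lift this estimate to $\tilde B_x$. Let $m$ be the number of deck transformations $\gamma$ with $\tilde d_0(\tilde x,\gamma\tilde x)\le2(1+\beta)r$. By \eqref{E:BALLS} and the triangle inequality, the projection $\tilde B_t(\tilde x,r)\to B_t(x,r)$ is at most $m$-to-one. On the other hand, every point of $B_0(x,r)$ has at least $m$ preimages in $\tilde B_0(\tilde x,(3+2\beta)r)$. That ball has volume at most $Cr^n$, so $m\vol_0B_0(x,r)\le Cr^n$. Multiplying \eqref{E:MASS} by $m$, we obtain
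\[
\int_{\tilde B_t(\tilde x,r)}u(\cdot,t')\,d\vol_{t'}\le Cr^n\qquad\text{for }\ t/2\le t'\le t.
\]
The volume of $M$, which may be arbitrarily small, no longer appears.

Finally, rescale the lifted flow so that $r=1$. By Shi's estimates and the injectivity radius bound, the equation for $u$ is uniformly parabolic, with bounded coefficients, in a normal coordinate ball of fixed size about $\tilde x$ and for times in $[1/2,1]$. The interior estimate for nonnegative solutions bounds $u(x,t)$ by a constant times the integral of $u$ over this cylinder. Hence $u(x,t)\le C$.
\end{proof}

\subsection{Passing to the Limit}
Suppose that the Main Theorem is false. Then there are manifolds $M_i$ which satisfy its hypotheses with $\epsilon_i\to0$, and none of which has the stated form. Let $g_i(t)$ be the flows given by Theorem~\ref{T:SMOOTH}. On $[\tau/4,\tau]$ they have bounded diameter, and by Shi's estimates all derivatives of their curvature are bounded.

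We apply the Collapsing Theorem to the metrics $g_i(\tau/2)$. This gives actions of $T^k$ and invariant metrics $g_i'$, whose lower bounds for $\KC$ tend to zero. We shall pass to further subsequences without comment.

\subsubsection{The Limit Coframe}
Put $G=SO(n)$ and $Y_i=F_i/T^k$. Let $\vartheta_i=(\sigma_i,\varpi_i)$ be the coframe on $F_i$ formed by the solder form and the Levi-Civita form. It takes values in $\mathfrak e=\R^n\oplus\mathfrak{so}(n)$, and it is $T^k$-invariant. It satisfies the structure equations
\begin{equation}\label{E:CARTAN}
d\sigma_i=-\varpi_i\wedge\sigma_i,\qquad d\varpi_i=-\varpi_i\wedge\varpi_i+R_i(\sigma_i,\sigma_i).
\end{equation}
Here $R_i$ is the curvature tensor of $g_i'$, regarded as a function on $Y_i$.

For $\xi$ in the Lie algebra of $T^k$, invariance gives $d(\vartheta_i(\xi))=-\iota_\xi d\vartheta_i$. By \eqref{E:CARTAN}, the right side is linear in $\vartheta_i(\xi)$, with bounded coefficients. Since $F_i$ has bounded diameter, the length of $\xi$ varies over $F_i$ by at most a bounded factor. Choose a basis $\xi_1,\dots,\xi_k$, depending on $i$, which is orthonormal at one point of $F_i$, and put $\kappa_{i,p}=\vartheta_i(\xi_p)$. These functions have uniformly bounded derivatives of all orders. Their Gram matrices have uniformly bounded inverses.

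Let $\theta_i^1,\dots,\theta_i^k$ be the components, in this basis, of the connection on $F_i\to Y_i$ whose horizontal spaces are orthogonal to the orbits. It is $G$-invariant. Write
\[
\vartheta_i=a_i+\sum_p\kappa_{i,p}\,\theta_i^p,\qquad d\theta_i^p=\Omega_i^p,\qquad \mu_i^p(X)=\theta_i^p(X),
\]
where $X\in\mathfrak{so}(n)$ is identified with the vector field it generates. The forms $a_i$ and $\Omega_i^p$, and the functions $\kappa_{i,p}$ and $\mu_i^p(X)$, are all defined on $Y_i$. By the preceding bounds, they have uniformly bounded derivatives of all orders, and so does the curvature of $Y_i$.

The $Y_i$ have bounded diameter, and their volumes are bounded below. By Cheeger--Gromov compactness they converge smoothly to a closed manifold $Y$. Their $G$-actions converge to an action on $Y$. The data above converge to $a$, $\Omega^p$, $\kappa_p$, $\mu^p$ and $R$. The limits have the following properties.

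\begin{enumerate}
\item The forms $\Omega^p$ are closed and $G$-invariant, and $a$, $\kappa_p$, $\mu^p$, $R$ are $G$-equivariant. Also $d\mu^p(X)=-\iota_X\Omega^p$.
\item At each point, $(w,c)\mapsto a(w)+\sum c^p\kappa_p$ is an isomorphism $T_yY\oplus\R^k\to\mathfrak e$. It takes $(X,\mu(X))$ to $(0,X)$.
\item Suppose that $\theta^1,\dots,\theta^k$ are $1$-forms on a manifold over $Y$, with $d\theta^p=\Omega^p$. Then $a+\sum\kappa_p\theta^p$ satisfies the structure equations with curvature $R$.
\item The curvature tensor $R(y)$ has $\KC\ge0$ for every $y\in Y$.
\end{enumerate}

To see (3), expand \eqref{E:CARTAN} in terms of $1$, $\theta_i^p$ and $\theta_i^p\wedge\theta_i^q$. The coefficients give equations on $Y_i$, and these pass to the limit. The other properties pass to the limit directly.

\subsubsection{Realizing the Limit}
Sufficiently $C^1$-close actions of a compact group are conjugate \cite{GK}. We can therefore fix one large $i$ and identify $Y_i$ with $Y$ by a $G$-equivariant diffeomorphism. Put $M=M_i$ and $b=b_2(M)$.

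Let $N\to M$ be the principal $T^b$-bundle whose Euler classes form a basis of $H^2(M;\mathbf Z)$. The homotopy sequence shows that $N$ is simply-connected and that $\pi_2(N)$ is finite. So $H^2(N;\R)=0$. Since $H^1(M;\mathbf Z)=0$, the action of $T^k$ lifts to an action on $N$ which commutes with $T^b$ \cite{HY}. Thus $\TT=T^k\times T^b$ acts on $N$.

Let $E=N\times_MF_i$. It is a principal $G$-bundle over $N$ and a principal $\TT$-bundle over $Y$, and the two actions commute. Since $n\ge3$, the group $G$ is semisimple, and so $H^2(E;\R)=0$. Hence the pullback of $\Omega^p$ to $E$ is $d\phi^p$, for a $1$-form $\phi^p$ which we may take to be $G\times\TT$-invariant.

For $X\in\mathfrak{so}(n)$, the function $\phi^p(X)-\mu^p(X)$ has zero differential, by (1). Its constant value is an $\operatorname{Ad}$-invariant linear function of $X$, and is therefore zero. Thus
\begin{equation}\label{E:MOMENT}
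\phi^p(X)=\mu^p(X).
\end{equation}

Now take a new copy of $T^k$, with angular coordinates $x^p$. The torus $S=\TT\times T^k$ acts freely on $E\times T^k$, with quotient $Y$. On $E\times T^k$ we define
\[
\theta^p=\phi^p+dx^p,\qquad \vartheta=(\sigma,\varpi)=a+\sum_p\kappa_p\theta^p.
\]
For $\xi$ in the Lie algebra of $S$ we have $d(\theta^p(\xi))=-\iota_\xi\Omega^p=0$. Thus $\xi\mapsto(\theta^1(\xi),\dots,\theta^k(\xi))$ is a linear map to $\R^k$ which does not depend on the point. It is onto, because of the terms $dx^p$. Let $\fa$ be its kernel.

By (2), the form $\vartheta$ maps each tangent space onto $\mathfrak e$, and its kernel is exactly $\fa$. By (2) and \eqref{E:MOMENT}, $\vartheta(X)=(0,X)$ for $X\in\mathfrak{so}(n)$. So the directions of $\fa$ and of $G$ are independent at every point. It follows that $\fa$ acts locally freely on
\[
Z=(E\times T^k)/G=N\times T^k,
\]
and that $|\sigma|^2$ descends to a transverse metric $g^T$ on $Z$. The manifold $E\times T^k$ is an orthonormal frame bundle for $Q$, with solder form $\sigma$. By (3), $\varpi$ is the Levi-Civita form of $g^T$ and $R$ is its curvature.

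\begin{lem}\label{T:ADMISSIBLE}
The transverse metric $g^T$ is admissible.
\end{lem}

\begin{proof}
We have $\KC\ge0$ by (4). It remains to consider null vectors. In this proof $i$ again denotes a variable index.

For $z\in\R^n$, let $B_z$ be the vector field on $Y$ such that $a(B_z)+\sum c^p\kappa_p=(z,0)$ for some functions $c^p$. It is the limit of the projections to $Y_i$ of the standard horizontal fields on $F_i$. A path of parallel frames in $E\times T^k$ projects to a solution of $\dot y=B_{z(s)}(y)$. We must show that, for a fixed decomposable $\zeta\in\Lambda^2\mathbf C^n$, the closed set
\[
\{y\in Y : R(y)(\zeta,\bar\zeta)=0\}
\]
is invariant under these solutions. Approximating $z(s)$ by step functions, we may assume that $z$ is constant. It then suffices to consider a short interval.

Let $y$ belong to this set, and choose frames in $F_i$ whose images converge to $y$. Using these frames and the exponential maps of $g_i'$, pull the flows $g_i(t)$, $\tau/4<t<\tau$, back to a fixed small ball in $\R^n$. A subsequence converges smoothly to a Ricci flow with $\KC\ge0$. By part a) of the Collapsing Theorem, its slice at time $\tau/2$ is the limit of the pullbacks of the $g_i'$.

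Consider the geodesic $s\mapsto sz$ in this slice. The curvature along it, read in the parallel frame, is $R(y(s))$, where $y(s)$ is the integral curve of $B_z$ through $y$. Theorem~\ref{T:SMP} now shows that $R(y(s))(\zeta,\bar\zeta)=0$.
\end{proof}

\subsubsection{Conclusion}
All the hypotheses of Theorem~\ref{T:SPLIT} have now been verified. Hence $N$ is $\TT$-equivariantly diffeomorphic to a product of model spaces, on each of which $\TT$ acts by isometries. The subtorus $T^b\subset\TT$ acts freely, with quotient $M$. So $M=M_i$ has the form stated in the Main Theorem, contrary to our assumption. The remaining assertions follow from Lemma~\ref{T:MODEL}. \qed

\begin{thebibliography}{99}

\bibitem{BCW} R. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. \textbf{217} (2019), 95--126.

\bibitem{BW} C. B\"ohm and B. Wilking, \emph{Manifolds with positive curvature operators are space forms}, Ann. of Math. \textbf{167} (2008), 1079--1097.

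\bibitem{Bo} R. Bott, \emph{An application of the Morse theory to the topology of Lie groups}, Bull. Soc. Math. France \textbf{84} (1956), 251--281.

\bibitem{Br} S. Brendle, \emph{Ricci flow and the sphere theorem}, Grad. Stud. Math. 111, Amer. Math. Soc., 2010.

\bibitem{BS1} S. Brendle and R. Schoen, \emph{Manifolds with $1/4$-pinched curvature are space forms}, J. Amer. Math. Soc. \textbf{22} (2009), 287--307.

\bibitem{BS2} S. Brendle and R. Schoen, \emph{Classification of manifolds with weakly $1/4$-pinched curvatures}, Acta Math. \textbf{200} (2008), 1--13.

\bibitem{Ca} J.-B. Cai, \emph{Euler characteristic of closed manifolds with almost nonnegative curvature operator}, arXiv:2603.23932.

\bibitem{CFG} J. Cheeger, K. Fukaya and M. Gromov, \emph{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. \textbf{5} (1992), 327--372.

\bibitem{DWY} X. Dai, G. Wei and R. Ye, \emph{Smoothing Riemannian metrics with Ricci curvature bounds}, Manuscripta Math. \textbf{90} (1996), 49--61.

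\bibitem{EH} A. El Kacimi-Alaoui and G. Hector, \emph{D\'ecomposition de Hodge basique pour un feuilletage riemannien}, Ann. Inst. Fourier \textbf{36} (1986), 207--227.

\bibitem{Fa} F. Fang, \emph{K\"ahler manifolds with almost non-negative bisectional curvature}, Asian J. Math. \textbf{6} (2002), 385--398.

\bibitem{FR} F. Fang and X. Rong, \emph{Positive pinching, volume and second Betti number}, Geom. Funct. Anal. \textbf{9} (1999), 641--674.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem{Fu} K. Fukaya, \emph{A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters}, J. Differential Geom. \textbf{28} (1988), 1--21.

\bibitem{GH1} K. Grove and S. Halperin, \emph{Contributions of rational homotopy theory to global problems in geometry}, Publ. Math. IH\'ES \textbf{56} (1982), 171--177.

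\bibitem{GH2} K. Grove and S. Halperin, \emph{Dupin hypersurfaces, group actions and the double mapping cylinder}, J. Differential Geom. \textbf{26} (1987), 429--459.

\bibitem{GK} K. Grove and H. Karcher, \emph{How to conjugate $C^1$-close group actions}, Math. Z. \textbf{132} (1973), 11--20.

\bibitem{GWY} K. Grove, B. Wilking and J. Yeager, \emph{Almost non-negative curvature and rational ellipticity in cohomogeneity two}, Ann. Inst. Fourier \textbf{69} (2019), 2921--2939.

\bibitem{Ha} R. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{HY} A. Hattori and T. Yoshida, \emph{Lifting compact group actions in fiber bundles}, Japan. J. Math. \textbf{2} (1976), 13--25.

\bibitem{HS} W. He and S. Sun, \emph{The generalized Frankel conjecture in Sasaki geometry}, Int. Math. Res. Not. (2015), 99--118.

\bibitem{HST} M. Herrmann, D. Sebastian and W. Tuschmann, \emph{Manifolds with almost nonnegative curvature operator and principal bundles}, Ann. Global Anal. Geom. \textbf{44} (2013), 391--399.

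\bibitem{HKRX} H. Huang, L. Kong, X. Rong and S. Xu, \emph{Collapsed manifolds with Ricci bounded covering geometry}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8039--8057.

\bibitem{KR1} E. Khalili Samani and M. Radeschi, \emph{Rational ellipticity of $G$-manifolds from their quotients}, arXiv:2312.08202.

\bibitem{KR2} E. Khalili Samani and M. Radeschi, \emph{Positive curvature and rational ellipticity in cohomogeneity three}, arXiv:2505.22577.

\bibitem{La} Y. Lai, \emph{Ricci flow under local almost non-negative curvature conditions}, Adv. Math. \textbf{343} (2019), 353--392.

\bibitem{Lo1} J. Lott, \emph{Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. \textbf{85} (2010), 485--534.

\bibitem{Lo2} J. Lott, \emph{Collapsing with a lower bound on the curvature operator}, Adv. Math. \textbf{256} (2014), 291--317.

\bibitem{MW} M. Micallef and M. Wang, \emph{Metrics with nonnegative isotropic curvature}, Duke Math. J. \textbf{72} (1993), 649--672.

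\bibitem{Ol} C. Olmos, \emph{On the geometry of holonomy systems}, Enseign. Math. \textbf{51} (2005), 335--349.

\bibitem{PRT} A. Petrunin, X. Rong and W. Tuschmann, \emph{Collapsing vs. positive pinching}, Geom. Funct. Anal. \textbf{9} (1999), 699--735.

\bibitem{PT} A. Petrunin and W. Tuschmann, \emph{Diffeomorphism finiteness, positive pinching, and second homotopy}, Geom. Funct. Anal. \textbf{9} (1999), 736--774.

\bibitem{Ro} X. Rong, \emph{On the fundamental groups of manifolds of positive sectional curvature}, Ann. of Math. \textbf{143} (1996), 397--411.

\bibitem{ST} M. Simon and P. Topping, \emph{Local control on the geometry in 3D Ricci flow}, J. Differential Geom. \textbf{122} (2022), 467--518.

\bibitem{Si} J. Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. \textbf{76} (1962), 213--234.

\bibitem{WZ} M. Wang and W. Ziller, \emph{Einstein metrics on principal torus bundles}, J. Differential Geom. \textbf{31} (1990), 215--248.

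\bibitem{Y} J. Yeager, \emph{Rational ellipticity in cohomogeneity two}, arXiv:1309.5509.

\end{thebibliography}

\end{document}
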